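\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Hy}{{\mathcal H}}

\begin{document}

\title{Steinhaus sets over $p$-adic fields in dimensions up to six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Steinhaus tiling problem, common transversal, $p$-adic field, $E_8$ lattice, Gabor basis}
\subjclass[2020]{Primary: 52C22; Secondary: 11E08, 11E12, 43A70, 51E20}

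\begin{abstract}
Let $V$ be a quadratic space over $\Qp$ containing a self-dual lattice $\Lambda$; for odd $p$, one may take $\Lambda=\Zp^d$ with the sum of $d$ squares. A Steinhaus set in $V$ is a set meeting every isometric copy of $\Lambda$ in exactly one point. Such sets are constructed, for every prime $p$, whenever $V$ has dimension at most five or is hyperbolic of dimension six. The construction uses the shortest vectors in a genus of positive definite lattices of rank nine. For $p=2$ and $p=3$, no hyperbolic space of larger dimension has a Steinhaus set. As consequences, for $n\leq 3$ a single set of time-frequency shifts generates an orthonormal basis of $L^2(\Qp^n)$ from every compact open subgroup, and any finitely many rotations of the lattice $D_4\subseteq\R^4$ have a common transversal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A \emph{transversal} for a subgroup of an abelian group is a set containing exactly one element of each coset. Steinhaus asked whether all the rotations of $\Z^2$ have a common transversal in $\R^2$, and Jackson and Mauldin \cite{JM02} (2002) proved that they do. For the history of the question and its variants, see \cite{JM03} (2003); for the measurable version, see \cite{KW99} (1999), \cite{KP02} (2002), \cite{CM07} (2007); and for common transversals of finitely many lattices, see \cite{Kol97} (1997), \cite{GK26} (2026), \cite{LS26} (2026).

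The question for $\Z^3$ is open. For $\Z^4$ the answer is negative, but the standard obstruction involves only the prime $2$ and disappears if $\Z^4$ is replaced by $D_4$. In all these problems one must first deal with the rational rotations, and the conditions that they impose separate according to the primes in their denominators. At the prime $p$, one arrives at the question of Steinhaus with $\R$ and $\Z$ replaced by $\Qp$ and $\Zp$.

From dimension three on, this $p$-adic problem is heavily overdetermined. Goldstein and Mauldin \cite{GM13} (2013) studied its first layer, in which one seeks a transversal for $\Z^3$ in $p^{-1}\Z^3$ with no two points at integral squared distance. They gave a heuristic count suggesting that no such set exists for large $p$, and offered it as evidence against a Steinhaus set in $\R^3$. We know of no earlier solution of the $p$-adic problem for an isotropic space of dimension three or more, for any prime. In this paper we shall give solutions in dimensions up to six.

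\subsection{Results}

Let $p$ be any prime, and let $V$ be a quadratic space over $\Qp$ containing a self-dual lattice. Our main result, Theorem~\ref{thm:main}, states that \emph{$V$ has a Steinhaus set if $\dim V\leq 5$, or if $V$ is hyperbolic of dimension $6$.} In particular, $\Zp^d$ has a Steinhaus set for all odd $p$ and all $d\leq5$, and so does $\Zp^6$ for $p\equiv1\pmod 4$.

The set is defined by an explicit formula in Subsection~\ref{ssec:const}, and its tiling property is proved in Subsection~\ref{ssec:valid}. To each isometric copy of $\Lambda$ we attach a positive definite lattice of rank nine. That lattice has a unique pair of shortest vectors, and the pair determines the point of the set which lies in the given copy.

The idea of extracting exact transversals from short vectors of $E_8$ is due to Conway, Kleidman, and Wilson \cite{CKW88} (1988), who constructed ovoids over $\F_p$ in this way; it was developed by Moorhouse \cite{Moo93} (1993). Their constructions concern finitely many lattices lying between $E_8$ and $pE_8$. Here all the copies of $\Lambda$ must be treated at once, and the main difficulty is that a shortest vector might fail to determine a point of the copy. We exclude this by means of a second lattice of rank nine, whose shortest vectors are known in advance.

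Theorem~\ref{thm:char} characterizes Steinhaus sets by forbidden distances. Theorem~\ref{thm:obst}, which applies the rank argument of Blokhuis and Moorhouse \cite{BM95} (1995), gives an obstruction in higher dimensions. Together, Theorems~\ref{thm:obst} and~\ref{thm:main} show that \emph{for $p=2$ and $p=3$, a hyperbolic space has a Steinhaus set if and only if its dimension is at most $6$.}

Section~\ref{sec:ex} contains applications. Proposition~\ref{prop:gabor} provides, for $n\leq3$, one set of time-frequency shifts that produces a Gabor orthonormal basis of $L^2(\Qp^n)$ from the normalized indicator function of every compact open subgroup. Theorem~\ref{thm:euclid} provides a common transversal for any finitely many rotations of a maximal order in a definite rational quaternion algebra, such as $D_4$, and of $\Z^3$. The same statement for $E_8$ is false. It also follows that the finite sets sought in \cite{GM13} do exist.

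We do not settle the Euclidean problem for $\Z^3$; Remark~\ref{rem:open} explains what is missing. Nor do we decide the $p$-adic problem for the remaining spaces of dimension six or seven, or for the hyperbolic space of dimension eight when $p\geq5$.

\subsection{Prerequisites and notation}\label{ssec:prereq}

A \emph{quadratic space} is a finite dimensional vector space $V$, over $\Q$ or $\Qp$, with a quadratic form $Q$ whose bilinear form
$$B(x,y)=Q(x+y)-Q(x)-Q(y)$$
is nondegenerate. Let $R$ denote $\Z$ or $\Zp$, respectively. A \emph{lattice} in $V$ is the $R$-span of a basis. The dual of a lattice $\Lambda$ is
$\Lambda^{\#}=\{x\in V: B(x,\Lambda)\subseteq R\}$.
We call $\Lambda$ \emph{integral} if $Q(\Lambda)\subseteq R$, \emph{maximal} if it is maximal among the integral lattices, and \emph{self-dual} if it is integral and $\Lambda^{\#}=\Lambda$. A self-dual lattice is maximal. Over $\Z$, the self-dual lattices are the even unimodular ones. Root lattices are normalized so that $Q=1$ on roots. The symbol $\perp$ denotes an orthogonal sum.

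The \emph{hyperbolic lattice} $\Hy^n$ is $\Zp^n\times\Zp^n$ with $Q(x,\xi)=x\cdot\xi$. A space is \emph{hyperbolic} if it is isometric to some $\Hy^n\otimes\Qp$; equivalently, if $Q$ vanishes on a subspace of half the dimension. For a lattice $L$ in a rational space $W$, we write $L_p=L\otimes\Zp$, $W_p=W\otimes\Qp$, and $L[1/p]=\bigcup_k p^{-k}L$.

We shall use the following known results.
\begin{itemize}
\item[(F1)] In a quadratic space over $\Qp$, every integral lattice lies in a maximal one, and any two maximal lattices are isometric \cite[82:18, 91:2]{OM63}.
\item[(F2)] If $L$ is a lattice in a rational space $W$ and $M$ is a lattice in $W_p$, then $L[1/p]\cap M$ is a lattice in $W$. Its completion is $M$ at $p$, and $L_q$ at each prime $q\neq p$ \cite[81:14]{OM63}.
\item[(F3)] The only positive definite even unimodular lattice of rank $8$ is $E_8$. Those of rank $16$ are $E_8\perp E_8$ and $D_{16}^+$, and the latter has root system $D_{16}$; see \cite{Wit41}, \cite[Chapter 16]{CS99}.
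\item[(F4)] $E_8\otimes\Zp$ is isometric to $\Hy^4$ for every $p$. Indeed, self-dual lattices over $\Zp$ are classified by rank and determinant \cite[\S\S 92, 93]{OM63}.
\end{itemize}

\section{Steinhaus sets for $p$-adic quadratic spaces}

\subsection{Self-dual lattices}

In this section and the next, $V$ is a quadratic space over $\Qp$ containing a self-dual lattice.

\begin{definition}\label{def:st}
A set $\D\subseteq V$ is a \emph{Steinhaus set} if it contains exactly one point of $y+\Lambda$, for every $y\in V$ and every self-dual lattice $\Lambda\subseteq V$.
\end{definition}

\begin{remark}\label{rem:st}
a. By (F1), the self-dual lattices in $V$ are exactly the maximal ones, and they form one orbit of the orthogonal group. Thus the sets $y+\Lambda$ are the images of a single lattice under the affine isometries of $V$, as in the Euclidean problem.

b. A vector $x$ lies in some self-dual lattice if and only if $Q(x)\in\Zp$. For if $Q(x)\in\Zp$, then $\Zp x+p^k\Lambda$ is integral for large $k$, and (F1) applies.
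\end{remark}

We record a standard decomposition.

\begin{lemma}\label{lem:split}
Every self-dual lattice $\Lambda$ over $\Zp$ is isometric to $\Hy^r\perp\Lambda_0$, where $\Lambda_0$ is self-dual of rank at most $2$.
\end{lemma}

\begin{proof}
Suppose $\Lambda$ has rank at least $3$. By Chevalley's theorem, there is $u\in\Lambda\setminus p\Lambda$ with $Q(u)\in p\Zp$. Since $p^{-1}u\notin\Lambda^{\#}$, there is $w\in\Lambda$ with $B(u,w)=1$. By Hensel's lemma, $Q(u+tw)=Q(u)+t+t^2Q(w)$ vanishes for some $t\in p\Zp$. Replacing $u$ by $u+tw$ and multiplying $w$ by a unit, we have $Q(u)=0$ and $B(u,w)=1$. Replacing $w$ by $w-Q(w)u$, we also have $Q(w)=0$. The orthogonal projection $x\mapsto x-B(x,w)u-B(x,u)w$ preserves $\Lambda$, so $\Lambda=(\Zp u+\Zp w)\perp\Lambda'$ with $\Lambda'$ self-dual. The lemma follows by induction on the rank.
\end{proof}

\begin{lemma}\label{lem:slice}
Suppose the hyperbolic space of dimension $6$ over $\Qp$ has a Steinhaus set. If $\dim V\leq5$, then $V$ has a Steinhaus set.
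\end{lemma}

\begin{proof}
Write a self-dual lattice of $V$ as $\Hy^r\perp\Lambda_0$, with $\Lambda_0$ of rank $s\leq2$. Since $2r+s\leq5$, we have $r+s\leq3$. Let $\Lambda_0^-$ be $\Lambda_0$ with the form $-Q$, and set
$$\Lambda_1=\Lambda_0^-\perp\Hy^{3-r-s},\qquad V_1=\Lambda_1\otimes\Qp .$$
The form vanishes on the diagonal of $\Lambda_0\perp\Lambda_0^-$, so $V\perp V_1$ is hyperbolic of dimension $6$. Let $\D$ be a Steinhaus set in it. For $y\in V$ and self-dual $\Lambda\subseteq V$, the set $(y+\Lambda)\times\Lambda_1$ is a coset of a self-dual lattice, and hence contains exactly one point of $\D$. Therefore the projection of $\D\cap(V\times\Lambda_1)$ to $V$ is a Steinhaus set.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:squares}
Let $p$ be odd, and let $Q(x)=x_1^2+\cdots+x_d^2$ on $\Qp^d$. Then $\Zp^d$ is self-dual. For $d=6$, the space is hyperbolic exactly when $-1$ is a square, that is, when $p\equiv1\pmod4$.
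\end{example}

\begin{example}\label{ex:phase}
Let $V=\Qp^n\times\Qp^n$ with $Q(x,\xi)=x\cdot\xi$. The compact open subgroups $H\subseteq\Qp^n$ are the lattices. For each of them, put
$$H^{\perp}=\{\xi\in\Qp^n: x\cdot\xi\in\Zp\text{ for all }x\in H\}.$$
Then $H\times H^{\perp}$ is a self-dual lattice in $V$.
\end{example}

\begin{example}\label{ex:matrix}
The ring $M_2(\Zp)$, with the determinant as quadratic form, is isometric to $\Hy^2$.
\end{example}

\section{Theory of Steinhaus Sets}

\subsection{Characterization by distances}

\begin{theorem}\label{thm:char}
Let $\Lambda\subseteq V$ be a self-dual lattice. A set $\D\subseteq V$ is a Steinhaus set if and only if
\begin{itemize}
\item[a.] $\D+\Lambda=V$, and
\item[b.] $Q(x-y)\notin\Zp$ for all distinct $x,y\in\D$.
\end{itemize}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:st}b, property \emph{b} says that no coset of a self-dual lattice contains two points of $\D$. Hence both properties are necessary.

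Conversely, assume \emph{a} and \emph{b}. Let $\Lambda'$ be self-dual, and put $\Gamma=\Lambda+\Lambda'$. Since $\Gamma^{\#}=\Lambda\cap\Lambda'$,
$$[\Gamma:\Lambda]=[\Lambda:\Lambda\cap\Lambda']=[\Gamma:\Lambda'].$$
Each coset of $\Gamma$ contains exactly $[\Gamma:\Lambda]$ points of $\D$. They are distinct modulo $\Lambda'$, and so they represent all the cosets of $\Lambda'$ inside it.
\end{proof}

\subsection{An obstruction in high dimensions}

The following lemma is a form of the bound of Blokhuis and Moorhouse \cite{BM95}.

\begin{lemma}\label{lem:rank}
Let $q$ be a quadratic form on $\F_p^{2n}$, and let $z_1,\ldots,z_m$ satisfy $q(z_i-z_j)\neq0$ for $i\neq j$. Then $m\leq\binom{2n+p}{p-1}+1$.
\end{lemma}

\begin{proof}
The entry $q(z_i-z_j)$ is $q(z_i)+q(z_j)$ minus a bilinear form in $z_i$ and $z_j$, so the matrix of these entries has rank at most $2n+2$. The rank of its entrywise $(p-1)$st power is at most the number of monomials of degree $p-1$ in $2n+2$ variables, which is $\binom{2n+p}{p-1}$. But that power is the all-ones matrix minus the identity, and so has rank at least $m-1$.
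\end{proof}

\begin{theorem}\label{thm:obst}
Suppose that $\D\subseteq\Qp^n\times\Qp^n$ is a transversal for every lattice $H\times H^{\perp}$ of Example~\ref{ex:phase}; this is so if $\D$ is a Steinhaus set. Then
\begin{equation}\label{eq:obst}
p^n\leq\binom{2n+p}{p-1}+1 .
\end{equation}
In particular, $n$ is bounded in terms of $p$, and $n\leq3$ if $p=2$ or $p=3$.
\end{theorem}

\begin{proof}
Taking $H=\Zp^n$, we see that $\D$ has exactly $p^n$ points $(x_i,\xi_i)$ in $p^{-1}\Zp^n\times\Zp^n$. Suppose that $(x_i-x_j)\cdot(\xi_i-\xi_j)\in\Zp$ for some $i\neq j$. Then the two points are congruent modulo $H\times H^{\perp}$ for $H=\Zp^n+\Zp(x_i-x_j)$, which is impossible. Hence Lemma~\ref{lem:rank} applies to the reductions modulo $p$ of the vectors $(px_i,\xi_i)$, with $q(x,\xi)=x\cdot\xi$, and gives \eqref{eq:obst}.

The right side of \eqref{eq:obst} is a polynomial in $n$. For $p=2$ the inequality is $2^n\leq2n+3$, and for $p=3$ it is $3^n\leq(2n+3)(n+1)+1$. Both fail for all $n\geq4$.
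\end{proof}

\begin{remark}
Let $z_i$ be the reductions used in this proof. The $p^n+1$ vectors $(z_i,1,-q(z_i))$ and $(0,0,1)$ are singular and pairwise nonorthogonal for the form $q(z)+ab$. That is, they form an ovoid of the hyperbolic quadric in $\F_p^{2n+2}$. No such ovoid is known for $n\geq4$. A Steinhaus set in the hyperbolic space of dimension $8$, for even one prime, would supply the first.
\end{remark}

\section{The Construction of Steinhaus Sets}

\subsection{The construction}\label{ssec:const}

Let $p$ be any prime, and let $V=\Hy^3\otimes\Qp$. Define a positive definite rational space $U$ of dimension nine, and a lattice $K\subseteq U$, by
$$U=(E_8\otimes\Q)\perp\Q e,\qquad Q(e)=\tfrac14,\qquad K=E_8\perp\Z e .$$
The only vectors of $K$ with $Q=\frac14$ are $\pm e$. The dual lattice is $K^{\#}=E_8\perp2\Z e$, which is the root lattice $E_8\perp A_1$.

By (F4), we may fix an identification of $E_8\otimes\Zp$ with $\Hy^3\perp\Hy^1$. It gives each $Y\in U_p$ coordinates
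\begin{equation}\label{eq:coord}
Y=(v,a,b,c)\in V\times\Qp^3,\qquad Q(Y)=Q(v)+ab+\tfrac14c^2 .
\end{equation}
In these coordinates, $e=(0,0,0,1)$ and $K_p=\Hy^3\times\Zp^3$. Regarding $K[1/p]$ as a subset of $U_p$, we define
\begin{equation}\label{eq:Y}
\Y=\Bigl\{Y\in K[1/p]:\ Q(Y)=\tfrac14,\quad a\in\Zp^{\times},\quad (c-2a/p)^2\in1+4\Zp\Bigr\}
\end{equation}
and
\begin{equation}\label{eq:D}
\D=\{\,v/a:\ (v,a,b,c)\in\Y\,\}\subseteq V .
\end{equation}
The last condition in \eqref{eq:Y} implies that $c-2a/p\in\Zp$, and for odd $p$ it says nothing more. We shall prove that $\D$ is a Steinhaus set.

The proof uses two families of lattices in $U_p$. On $\Qp^3$, with the form $ab+\frac14c^2$, let
$$\sigma(a,b,c)=\Bigl(a,\ b+\frac cp-\frac a{p^2},\ c-\frac{2a}p\Bigr).$$
This is an isometry, because
$$a\Bigl(b+\frac cp-\frac a{p^2}\Bigr)+\frac14\Bigl(c-\frac{2a}p\Bigr)^2=ab+\frac14c^2 .$$
So is $(a,b,c)\mapsto(pa,b/p,c)$. Hence the lattices
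$$N=\sigma^{-1}(\Zp^3)\qquad\text{and}\qquad N'=p\Zp\times p^{-1}\Zp\times\Zp$$
are both isometric to $\Zp^3$. Next, for $y\in V$, let $T_y$ be the Eichler transformation
$$T_y(v,a,b,c)=\bigl(v+ay,\ a,\ b-B(v,y)-aQ(y),\ c\bigr).$$
By \eqref{eq:coord}, it is an isometry of $U_p$. Its inverse is $T_{-y}$, it fixes $e$, and it leaves the coordinates $a$ and $c$ unchanged. For each $y\in V$ and each self-dual lattice $\Lambda\subseteq V$, set
\begin{equation}\label{eq:M}
M(y,\Lambda)=T_y(\Lambda\times N),\qquad M'(y,\Lambda)=T_y(\Lambda\times N').
\end{equation}
By (F1), $\Lambda$ is isometric to $\Hy^3$. Thus both lattices in \eqref{eq:M} are isometric to $K_p$.

\begin{remark}
For odd $p$, the coordinate $c$ of a vector $Y\in\Y$ is rational, of the form $(p-2i)/p$ with $1\leq i\leq p-1$. Then $Y=u/p+ce$, where $u\in E_8[1/p]$ has $Q(u)=i(p-i)$. Norms of this shape, namely $i(r-i)p$ for a prime $r\neq p$, are the ones used by Moorhouse \cite{Moo93}.
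\end{remark}

\subsection{Validity of the construction}\label{ssec:valid}

The first lemma expresses the classical fact that $E_8\perp A_1$ is alone in its genus; cf.\ \cite{Kne57}. We include the short proof.

\begin{lemma}\label{lem:short}
Let $M\subseteq U_p$ be a lattice isometric to $K_p$. Then $K[1/p]\cap M$ contains exactly one pair $\pm Y$ of vectors with $Q(Y)=\frac14$.
\end{lemma}

\begin{proof}
Put $J=K[1/p]\cap M$. It is enough to show that $J$ is isometric to $K$.

By (F2), $J_q$ is isometric to $K_q$ for every prime $q$. Consequently $J^{\#}$ is integral, it has index $2$ in $J$, and $Q\equiv\frac14\pmod{\Z}$ on $J\setminus J^{\#}$; for these statements hold for $K$ and can be checked one prime at a time. The root lattice $E_7$ has index $2$ in $E_7^{\#}$, and $Q\equiv\frac34\pmod{\Z}$ on $E_7^{\#}\setminus E_7$. Therefore
$$\Gamma=(J^{\#}\times E_7)\cup\bigl((J\setminus J^{\#})\times(E_7^{\#}\setminus E_7)\bigr)$$
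is an integral lattice. It contains $J^{\#}\perp E_7$, of determinant $4$, with index $2$. Thus $\Gamma$ is a positive definite even unimodular lattice of rank $16$, in which the orthogonal complement of $E_7$ is $J^{\#}$.

The root system $D_{16}$ has no subsystem of type $E_7$, so $\Gamma\cong E_8\perp E_8$ by (F3). Being irreducible, the root system $E_7$ lies in one of the two summands. Hence $J^{\#}$ is the orthogonal sum of the other summand and a lattice of rank one, which must have determinant $2$. It follows that $J^{\#}\cong E_8\perp A_1\cong K^{\#}$, and so $J\cong K$.
\end{proof}

\begin{lemma}\label{lem:parent}
Let $y\in V$, and let $\Lambda\subseteq V$ be self-dual.

a. The vector $e$ lies in $M'(y,\Lambda)$ but not in $M(y,\Lambda)$.

b. If $Y=(v,a,b,c)\in M(y,\Lambda)$ and $a\in p\Zp$, then $Y\in M'(y,\Lambda)$.
\end{lemma}

\begin{proof}
Since $T_y$ fixes $e$ and preserves the coordinate $a$, we may assume that $y=0$.

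\emph{a.} We have $(0,0,1)\in N'$, whereas $\sigma(0,0,1)=(0,1/p,1)\notin\Zp^3$.

\emph{b.} Let $(a,b,c)\in N$ with $a\in p\Zp$. From $c-2a/p\in\Zp$ we get $c\in\Zp$. From $b+c/p-a/p^2\in\Zp$ we then get $b\in p^{-1}\Zp$. Thus $(a,b,c)\in N'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be any prime. The set $\D$ defined by \eqref{eq:Y} and \eqref{eq:D} is a Steinhaus set in the hyperbolic space of dimension $6$ over $\Qp$. Moreover, every quadratic space over $\Qp$ of dimension at most $5$ that contains a self-dual lattice has a Steinhaus set.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:slice}, only the first assertion needs proof. Fix $y\in V$ and a self-dual lattice $\Lambda\subseteq V$, and write $M=M(y,\Lambda)$ and $M'=M'(y,\Lambda)$.

\emph{i.} We begin by describing membership in $M$. Let $Y=(v,a,b,c)\in U_p$ have $Q(Y)=\frac14$. Then $T_{-y}Y=(v-ay,a,b_1,c)$ for some $b_1\in\Qp$. Write $\sigma(a,b_1,c)=(a,\beta,\gamma)$, so that $\gamma=c-2a/p$. By the definition of $M$,
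\begin{equation}\label{eq:member}
Y\in M\quad\Longleftrightarrow\quad v-ay\in\Lambda\ \text{ and }\ a,\beta,\gamma\in\Zp .
\end{equation}
Since $T_{-y}$ and $\sigma$ are isometries, we also have
\begin{equation}\label{eq:norm}
Q(v-ay)+a\beta=\tfrac14(1-\gamma^2).
\end{equation}

\emph{ii.} We show that $y+\Lambda$ contains a point of $\D$. By Lemma~\ref{lem:short}, there is $Y=(v,a,b,c)\in K[1/p]\cap M$ with $Q(Y)=\frac14$. By \eqref{eq:member}, $a\in\Zp$.

Suppose that $a\in p\Zp$. By Lemma~\ref{lem:parent}, both $Y$ and $e$ then lie in $K[1/p]\cap M'$. Lemma~\ref{lem:short}, applied to $M'$, forces $Y=\pm e$. This is impossible, because $Y\in M$ and $e\notin M$. Hence $a\in\Zp^{\times}$.

By \eqref{eq:member}, the left side of \eqref{eq:norm} lies in $\Zp$, and so $\gamma^2\in1+4\Zp$. Thus $Y\in\Y$. Finally, $v-ay\in\Lambda$ and $a$ is a unit, so the point $v/a$ of $\D$ lies in $y+\Lambda$.

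\emph{iii.} We show that this point is the only one. Let $Y=(v,a,b,c)$ be any element of $\Y$ with $v/a\in y+\Lambda$. By \eqref{eq:Y}, $a$ is a unit and $\gamma^2\in1+4\Zp$. Hence $v-ay\in\Lambda$, $\gamma\in\Zp$, and the right side of \eqref{eq:norm} lies in $\Zp$. Since $Q(v-ay)\in\Zp$, equation \eqref{eq:norm} gives $a\beta\in\Zp$, and therefore $\beta\in\Zp$. By \eqref{eq:member}, $Y\in M$.

By Lemma~\ref{lem:short}, this determines $Y$ up to sign. The vectors $Y$ and $-Y$ have the same ratio $v/a$, and the proof is complete.
\end{proof}

\section{Examples of Common Transversals}\label{sec:ex}

\subsection{Gabor bases on $\Qp^n$}

Let $\chi$ be a character of $\Qp$ with kernel $\Zp$, and let $\mu$ be a Haar measure on $\Qp^n$. For a compact open subgroup $H\subseteq\Qp^n$ and for $z=(x,\xi)\in\Qp^n\times\Qp^n$, set
$$g_{H,z}(t)=\mu(H)^{-1/2}\,\chi(\xi\cdot t)\,\mathbf{1}_H(t-x).$$
For a fixed $H$, it is well known that these functions give an orthonormal basis when $z$ runs over a suitable transversal; see, e.g., \cite{GS07}. In low dimensions, the index set need not depend on $H$.

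\begin{proposition}\label{prop:gabor}
For $n\leq3$ and every prime $p$, there is a set $\D\subseteq\Qp^n\times\Qp^n$ such that $\{g_{H,z}:z\in\D\}$ is an orthonormal basis of $L^2(\Qp^n)$ for every compact open subgroup $H$. For $n\geq4$ and $p\in\{2,3\}$, there is no such set.
\end{proposition}

\begin{proof}
As $\xi$ runs over a transversal for $H^{\perp}$, the functions $\chi(\xi\cdot t)$ restrict to the distinct characters of $H$, and so form an orthogonal basis of each $L^2(x+H)$. It follows that the unit vectors $g_{H,z}$ and $g_{H,z'}$ are proportional if $z-z'\in H\times H^{\perp}$ and orthogonal otherwise, and that together they span a dense subspace. Thus the family indexed by $\D$ is an orthonormal basis if and only if $\D$ is a transversal for $H\times H^{\perp}$. Now apply Example~\ref{ex:phase} and Theorems~\ref{thm:main} and~\ref{thm:obst}.
\end{proof}

\subsection{Rotated lattices in Euclidean space}

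\begin{theorem}\label{thm:euclid}
Let $L$ be a lattice in a positive definite rational quadratic space $W$ of dimension $d\leq4$, and identify $W\otimes\R$ with $\R^d$. Assume that, for each prime $p$, the lattice $L_p$ is either self-dual or invariant under all isometries of $W_p$. Let $L_1,\ldots,L_k$ be images of $L$ under orthogonal maps of $\R^d$.

a. If $L_1,\ldots,L_k$ are commensurable, then they have a common transversal in $\R^d$ which is a finite union of half-open parallelepipeds.

b. In every case, they have a common transversal in $\R^d$.
\end{theorem}

\begin{proof}
\emph{a.} We may assume that $L_1=L$. Each $L_i$ then spans $W$ over $\Q$, and so is the image of $L$ under an isometry of $W$. Put $\Gamma=\sum L_i$ and $\Delta=\bigcap L_i$. The finite group $\Gamma/\Delta$ is the product of the groups $\Gamma_p/\Delta_p$, and its subgroup $L_i/\Delta$ is the product of the groups $(L_i)_p/\Delta_p$.

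If $L_p$ is invariant under all isometries, then $\Gamma_p=\Delta_p$. Otherwise, all the $(L_i)_p$ are self-dual. Theorem~\ref{thm:main} then gives a Steinhaus set $\D_p\subseteq W_p$, and the image of $\D_p\cap\Gamma_p$ in $\Gamma_p/\Delta_p$ is a transversal for every $(L_i)_p/\Delta_p$. Take the product over $p$ and lift it to $\Gamma$. We obtain a finite set $T$ which is a transversal in $\Gamma$ for every $L_i$. If $P$ is a half-open fundamental parallelepiped of $\Gamma$, then $T+P$ is the required set.

\emph{b.} Divide the lattices into commensurability classes. Let $\Gamma_j$, $\Delta_j$, and $T_j$ be as in part \emph{a} for the $j$th class, with $T_j$ translated to contain $0$. Let $G=\sum_j\Gamma_j$, a countable group. We shall find $S\subseteq G$ such that, for each $j$ and each coset $C$ of $\Gamma_j$ in $G$,
\begin{equation}\label{eq:complete}
S\cap C=\{x+t+\delta_t:t\in T_j\}\quad\text{for some $x\in C$ and some $\delta_t\in\Delta_j$}.
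\end{equation}
Such an $S$ is a transversal in $G$ for every $L_i$, and adding to it a transversal for $G$ in $\R^d$ finishes the proof.

Enumerate the pairs $(j,C)$ and treat them in turn, adding finitely many points to $S$ each time. While treating $(j,C)$, we require each new point to avoid every coset of every $\Gamma_l$, $l\neq j$, that already meets $S$. Such a point can be found in any prescribed coset of $\Delta_j$. Indeed, $\Delta_j\cap\Gamma_l$ has rank less than $d$, so the forbidden points of that coset lie in finitely many proper affine subspaces.

Because of this requirement, a coset contains at most one point of $S$ before its turn, and receives no point after its turn. When the turn of $(j,C)$ comes, let $x$ be the point of $S\cap C$, first adding one if there is none. Then add, successively, one point from $x+t+\Delta_j$ for each $t\in T_j\setminus\{0\}$. This achieves \eqref{eq:complete}.
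\end{proof}

\begin{example}
Let $L$ be a maximal order in a definite quaternion algebra over $\Q$, and let $Q$ be the reduced norm. At a split prime, $L_p\cong M_2(\Zp)$ is self-dual by Example~\ref{ex:matrix}. At a ramified prime, $L_p=\{x:Q(x)\in\Zp\}$, which is invariant under all isometries; see \cite[Chapters 10 and 13]{Voi21}. So Theorem~\ref{thm:euclid} applies. The Hurwitz order is similar to $D_4$, and hence any finitely many rotations of $D_4$ have a common transversal.

The lattice $\Z^4$ is known to behave differently. It and two of its rotations have index $2$ in $D_4^{\#}$ and cover $D_4^{\#}$, so no two points of $D_4^{\#}$ are incongruent modulo all three.
\end{example}

\begin{example}
The conclusion of Theorem~\ref{thm:euclid} fails for $E_8$, although $E_8$ is self-dual at every prime. Consider the inverse images in $E_8$ of the four-dimensional subspaces of $E_8/2E_8$ on which $Q$ vanishes modulo $2$. Each has index $16$ and is self-dual for $Q/2$. By (F3), these finitely many lattices are rotations of $\sqrt2\,E_8$. By (F4) and Witt's extension theorem, every $x\in E_8$ with $Q(x)$ even lies in one of them. A common transversal would therefore meet $E_8$ in $16$ points with $Q$ odd on all their differences. Lemma~\ref{lem:rank} allows at most $11$.
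\end{example}

\subsection{The cubic lattices}

Let $Q$ be the sum of $d$ squares. A sum of three squares of $2$-adic integers is divisible by $4$ only if all three are even. Hence
\begin{equation}\label{eq:two}
\Z_2^3=\{x\in\Q_2^3:Q(x)\in\Z_2\}.
\end{equation}
By \eqref{eq:two} and Example~\ref{ex:squares}, Theorem~\ref{thm:euclid} applies to $\Z^3$. We also obtain the finite sets considered in \cite{GM13}, together with their analogues in higher dimensions.

\begin{proposition}
Let $m\geq1$. Assume that $d=3$; or that $d\leq5$ and $m$ is odd; or that $d=6$ and every prime factor of $m$ is $1$ modulo $4$. Then there is a transversal for $\Z^d$ in $m^{-1}\Z^d$ in which no two points are at integral squared distance.
\end{proposition}

\begin{proof}
For each prime $p\mid m$, choose a transversal $\D_p$ for $\Zp^d$ in $\Qp^d$ with $Q(x-y)\notin\Zp$ for all distinct $x,y\in\D_p$. For odd $p$, it exists by Example~\ref{ex:squares} and Theorems~\ref{thm:main} and~\ref{thm:char}. For $p=2$ we have $d=3$, and any transversal will do, by \eqref{eq:two}.

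For a class $C\in m^{-1}\Z^d/\Z^d$, let $x_{C,p}$ be the point of $\D_p$ in $C+\Zp^d$. By the Chinese Remainder Theorem, there is $x_C\in C$ with $x_C\equiv x_{C,p}\pmod{m\Zp^d}$ for all $p\mid m$. If $C\neq C'$, then $x_{C,p}\neq x_{C',p}$ for some $p\mid m$. All these points lie in $m^{-1}\Zp^d$, and so
$$Q(x_C-x_{C'})\equiv Q(x_{C,p}-x_{C',p})\not\equiv0\pmod{\Zp}.$$
Thus $Q(x_C-x_{C'})$ is not an integer.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that $S\subseteq\R^3$ meets every isometric copy of $\Z^3$ exactly once. An integer which is a sum of three rational squares is a sum of three integral squares. Hence, by Theorem~\ref{thm:char}, $S\cap\Z[1/p]^3$ is a Steinhaus set in $\Qp^3$ for every odd $p$, and it consists of \emph{rational} points. Our construction gives no such rationality. The coordinates \eqref{eq:coord} cannot be chosen over $\Q$, because $E_8$ is definite. We do not know, for any odd $p$, whether $\Qp^3$ has a Steinhaus set contained in $\Z[1/p]^3$.
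\end{remark}

\begin{thebibliography}{CKW88}

\bibitem[BM95]{BM95}
A.~Blokhuis and G.~E. Moorhouse, \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem[CKW88]{CKW88}
J.~H. Conway, P.~B. Kleidman, and R.~A. Wilson, \emph{New families of ovoids in $O_8^+$}, Geom. Dedicata \textbf{26} (1988), 157--170.

\bibitem[CM07]{CM07}
W.~K. Chan and R.~D. Mauldin, \emph{Steinhaus tiling problem and integral quadratic forms}, Proc. Amer. Math. Soc. \textbf{135} (2007), 337--342.

\bibitem[CS99]{CS99}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third ed., Springer, 1999.

\bibitem[GK26]{GK26}
S.~Grepstad and M.~N. Kolountzakis, \emph{Bounded common fundamental domains for two lattices}, Adv. Math. \textbf{487} (2026), 110776.

\bibitem[GM13]{GM13}
D.~Goldstein and R.~D. Mauldin, \emph{On the Steinhaus tiling problem for $\Z^3$}, arXiv:1304.8047, 2013.

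\bibitem[GS07]{GS07}
K.~Gr\"ochenig and T.~Strohmer, \emph{Pseudodifferential operators on locally compact abelian groups and Sj\"ostrand's symbol class}, J. Reine Angew. Math. \textbf{613} (2007), 121--146.

\bibitem[JM02]{JM02}
S.~Jackson and R.~D. Mauldin, \emph{On a lattice problem of H.~Steinhaus}, J. Amer. Math. Soc. \textbf{15} (2002), 817--856.

\bibitem[JM03]{JM03}
S.~Jackson and R.~D. Mauldin, \emph{Survey of the Steinhaus tiling problem}, Bull. Symbolic Logic \textbf{9} (2003), 335--361.

\bibitem[Kne57]{Kne57}
M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem[Kol97]{Kol97}
M.~N. Kolountzakis, \emph{Multi-lattice tiles}, Internat. Math. Res. Notices (1997), no.~19, 937--952.

\bibitem[KP02]{KP02}
M.~N. Kolountzakis and M.~Papadimitrakis, \emph{The Steinhaus tiling problem and the range of certain quadratic forms}, Illinois J. Math. \textbf{46} (2002), 947--951.

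\bibitem[KW99]{KW99}
M.~N. Kolountzakis and T.~Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.

\bibitem[LS26]{LS26}
M.~Loukaki and E.~Spyridakis, \emph{Three subgroup common transversal in abelian groups}, arXiv:2606.14319, 2026.

\bibitem[Moo93]{Moo93}
G.~E. Moorhouse, \emph{Ovoids from the $E_8$ root lattice}, Geom. Dedicata \textbf{46} (1993), 287--297.

\bibitem[OM63]{OM63}
O.~T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem[Voi21]{Voi21}
J.~Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics, vol.~288, Springer, 2021.

\bibitem[Wit41]{Wit41}
E.~Witt, \emph{Eine Identit\"at zwischen Modulformen zweiten Grades}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941), 323--337.

\end{thebibliography}

\end{document}
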